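\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Aa}{{\mathfrak{A}}}
\newcommand{\Mm}{{\bf{M}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[Good minimal models in families]{Good minimal models in families for arbitrary log canonical generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a log canonical generalized pair has a good log minimal model if it has one over an open subset of the base which meets the images of all its lc centers. The nef part is arbitrary: this removes the LD hypothesis from a theorem of Hu and Liu. We deduce the existence of good minimal models when the nef part is semi-ample over such an open subset, the existence of lc closures, and the finite generation of the algebra of any Weil divisor which is $\Qq$-Cartier at the generic points of the lc centers.
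\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$.

\subsection*{Background}

Generalized pairs $(X,B,\Mm)$ were introduced by Birkar and Zhang \cite{BZ16}. Much of their minimal model theory was developed for NQC nef parts, that is, for positive combinations of nef Cartier b-divisors \cite{HL23,LX23}. For arbitrary nef parts, the cone and contraction theorems were proved in \cite{CHLX23}. Hu and Liu \cite{HL26} then constructed flips in the last open case, so the minimal model program can be run for every lc generalized pair.

For usual lc pairs, flips were obtained from two existence theorems for good minimal models. One concerns pairs which can be completed to relative log Calabi--Yau pairs \cite[Theorem 1.1]{Bir12}. The other extends a good minimal model from an open subset of the base \cite[Theorem 1.1]{HX13}; see also \cite{Has19}. Hu and Liu proved the first for all generalized pairs. They proved the second for \emph{linearly decomposable} (LD) generalized pairs, an arithmetic condition recalled in Definition \ref{defn: ld}.

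\subsection*{Main results}

We show that the second theorem needs no arithmetic condition.

\begin{thm}\label{thm: main}
Let $(X,B,\Mm)/U$ be an lc generalized pair, $U^0\subset U$ a non-empty open subset, and $(X^0,B^0,\Mm^0):=(X,B,\Mm)\times_UU^0$. Suppose that
\begin{enumerate}
\item $(X^0,B^0,\Mm^0)/U^0$ has a good minimal model, or more generally a bs-semi-ample model, and
\item every lc center of $(X,B,\Mm)$ meets $X^0$.
\end{enumerate}
Then $(X,B,\Mm)/U$ has a good log minimal model.
\end{thm}

Good minimal models of usual lc pairs are constructed in the recent preprints \cite{OAI26,HJL26}. With that input, Theorem \ref{thm: main} gives an existence and abundance theorem in which the nef part is only required to be nef over the complement of $U^0$. This is the only statement below which uses those preprints.

\begin{thm}\label{thm: semi-ample nef part}
Let $(X,B,\Mm)/U$ be an lc generalized pair, and let $U^0\subset U$ be an open subset which meets the image of every lc center. Suppose that $\Mm$ descends to a model $W$ such that $\Mm_W$ is semi-ample over $U^0$. If $K_X+B+\Mm_X$ is pseudo-effective$/U$, then $(X,B,\Mm)/U$ has a good log minimal model.
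\end{thm}

Taking the base to be $X$ itself, we obtain a statement on the singularities of lc generalized pairs.

\begin{thm}\label{thm: small}
Let $(X,B,\Mm)/U$ be an lc generalized pair. Let $D$ be an $\Rr$-divisor on $X$ which is $\Rr$-Cartier near the generic point of every lc center. Then there is a small projective birational morphism $f: X'\to X$ from a normal variety such that $f^{-1}_*D$ is $\Rr$-Cartier and ample$/X$. If $D$ is a Weil divisor, then $\bigoplus_{m\geq 0}\mathcal O_X(mD)$ is a finitely generated $\mathcal O_X$-algebra.
\end{thm}

By \cite[Theorem 11.4]{HL26}, an lc generalized pair with $\Mm_X$ $\Rr$-Cartier becomes a usual lc pair after an ample divisor is added. It is enough to check the $\Rr$-Cartier condition at finitely many points.

\begin{cor}\label{cor: usual pair}
Let $(X,B,\Mm)/U$ be an lc generalized pair such that $\Mm_X$ is $\Rr$-Cartier near the generic point of every lc center. For any ample$/U$ $\Rr$-divisor $A$, there is an lc pair $(X,\Delta)$ with
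$$K_X+\Delta\sim_{\Rr,U}K_X+B+\Mm_X+A.$$
\end{cor}

We also obtain a semi-ampleness criterion (Corollary \ref{cor: semi-ample}) and lc closures (Corollary \ref{cor: closure}).

\begin{rem}
The main questions left by \cite{HL26} are when the minimal model program terminates and when minimal models exist. This paper falls short of answering them. It proves nothing about the termination of arbitrary sequences of flips, and it constructs minimal models only under the hypotheses above. Theorem \ref{thm: main} is proved by a reduction to the LD case, so it depends on \cite{HL26} and is not a new proof of the results there.
\end{rem}

\subsection*{State of the art}

The table records where the two existence theorems were proved.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Log Calabi--Yau completion & Extension from an open set\\
\hline
$\Mm=\mathbf 0$ & \cite{Bir12,Has19} & \cite{HX13,Has19}\\
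\hline
NQC & \cite{LX23} & \cite{LX23}\\
\hline
LD & \cite{HL26} & \cite{HL26}\\
\hline
Arbitrary & \cite{HL26} & Theorem \ref{thm: main}\\
\hline
\end{tabular}
\end{center}

\subsection*{Sketch of the proof}

The LD condition asks that the irrational coefficients of $K_X+B+\Mm_X$ can be varied by changing $B$, without losing log canonicity. Suppose that $K_X+B+\Mm_X\sim_{\Rr,U}G\geq 0$, where $G$ contains no lc center. We may change $\Mm$ so that this equivalence is an equality, and then add $\epsilon G$ to the boundary. The canonical class is multiplied by $1+\epsilon$, so the minimal models are the same, and now every coefficient can be varied.

Semi-ampleness over $U^0$ is what provides such a $G$. Two kinds of components could contain an lc center. Those lying over $U\setminus U^0$ are harmless by hypothesis (2). Those contracted over $U^0$ may be components of $\lfloor B\rfloor$. We lower their coefficients on a log resolution, and check at the end that the minimal model still contracts them.

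Adding a small multiple of an effective representative to the boundary, and removing part of the negative part from it, are familiar devices; see \cite{BCHM10,Bir12}. Changing $\Mm$ in its $\Rr$-linear equivalence class to obtain the LD condition is done in the proof of \cite[Theorem 10.1]{HL26}. The deductions of Theorem \ref{thm: small} and Corollary \ref{cor: closure} follow the known arguments for usual pairs; compare \cite{Bir12,HX13}.

\subsection*{Structure of the paper}

Section \ref{sec: prelim} states the results that we use. Section \ref{sec: ld} constructs the LD generalized pairs. Section \ref{sec: main} proves Theorem \ref{thm: main}, and Section \ref{sec: applications} proves the remaining statements.

\section{Preliminaries}\label{sec: prelim}

We use the terminology of \cite{KM98,BCHM10,HL26}.

\subsection{Generalized pairs and their models}

\begin{nota}
A generalized pair $\Aa/U=(X,B,\Mm)/U$ consists of a projective morphism $X\to U$ of normal quasi-projective varieties, an $\Rr$-divisor $B\geq 0$, and a b-divisor $\Mm$ which descends to a nef$/U$ $\Rr$-Cartier $\Rr$-divisor on some model, such that $K_\Aa:=K_X+B+\Mm_X$ is $\Rr$-Cartier. The discrepancy of a prime divisor $E$ over $X$ is $a(E,\Aa)$. As in \cite{HL26}, $X$ itself counts as an lc center. An lc generalized pair has finitely many lc centers.

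For an $\Rr$-Cartier $\Rr$-divisor $D$, its pullbacks define a b-divisor $\overline D$. When an open subset $U^0\subset U$ is fixed, a superscript $0$ denotes base change to $U^0$.
\end{nota}

\begin{defn}[{\cite[Definitions 4.1 and 4.2]{HL26}}]
Let $\Aa/U=(X,B,\Mm)/U$ be lc and $\phi: X\dashrightarrow Y$ a birational map$/U$. Suppose that $\Aa_Y:=(Y,\phi_*B+\Exc(\phi^{-1}),\Mm)$ is a generalized pair over $U$.

It is a \emph{bs-weak lc model} of $\Aa/U$ if $K_{\Aa_Y}$ is nef$/U$ and $a(E,\Aa)\leq a(E,\Aa_Y)$ for every prime divisor $E$ on $X$ contracted by $\phi$. It is a \emph{bs-semi-ample model} if moreover $K_{\Aa_Y}$ is semi-ample$/U$. A bs-semi-ample model for which the inequalities are strict is a \emph{good minimal model} if $\phi$ extracts no divisor, and a \emph{good log minimal model} if $\Aa_Y$ is $\Qq$-factorial qdlt.
\end{defn}

\begin{lem}\label{lem: models}
Let $\Aa/U$ be an lc generalized pair with ambient variety $X$.
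\begin{enumerate}
\item Let $\Aa_Y/U$ be a bs-weak lc model, and let $p: V\to X$ and $q: V\to Y$ be a common resolution. Then $p^*K_\Aa-q^*K_{\Aa_Y}$ is effective and exceptional$/Y$.
\item The canonical divisors of two bs-weak lc models of $\Aa/U$ have the same pullback to a common resolution. If one is semi-ample$/U$, so is the other.
\item Let $\Aa'/U$ be an lc generalized pair on $X$ with $K_{\Aa'}\sim_{\Rr,U}rK_\Aa$ for some $r>0$. Then $\Aa/U$ has a good minimal model if and only if $\Aa'/U$ has one.
\item If $\Aa/U$ has a bs-semi-ample model, then it has a good log minimal model. If in addition $X$ is klt, then it has a good minimal model.
\item Let $h: W\to X$ be a log resolution and $\Aa_W=(W,B_W,\Mm)$ an lc generalized pair with $K_{\Aa_W}=h^*K_\Aa+F$. Suppose that $F\geq 0$ is $h$-exceptional and contains every $h$-exceptional prime divisor which is not an lc place of $\Aa$. Then any bs-semi-ample model of $\Aa_W/U$ is one of $\Aa/U$.
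\end{enumerate}
\end{lem}
\begin{proof}
In \cite{HL26}, statements (1), (2) and (3) are Lemmas 4.3, 4.4 and 4.5. Statement (4) is Lemma 4.14 together with Theorem 4.17, and (5) is Lemma 4.12.
\end{proof}

Every lc generalized pair has a $\Qq$-factorial dlt modification, which is crepant and extracts only lc places \cite[Proposition 3.10]{HL22}. Its ambient variety is klt.

\subsection{LD generalized pairs}

We take the characterization in \cite[Lemma 3.2]{HL26} as the definition.

\begin{defn}\label{defn: ld}
A generalized pair $(X,B,\Mm)/U$ is \emph{LD} if $B=\sum a_jB_j$, where $a_j>0$, $\sum a_j=1$, each $(X,B_j,\Mm)/U$ is an lc generalized pair, and each $K_X+B_j+\Mm_X$ is a $\Qq$-divisor.
\end{defn}

\begin{thm}[{\cite[Theorem 1.4]{HL26}}]\label{thm: ld case}
Let $\Aa/U$ be an LD generalized pair and $U^0\subset U$ an open subset which meets the image of every lc center. If $\Aa^0/U^0$ has a good minimal model, then $\Aa/U$ has a good log minimal model.
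\end{thm}

\begin{thm}[{\cite[Theorem 11.4]{HL26}}]\label{thm: r-cartier}
The conclusion of Corollary \ref{cor: usual pair} holds if $\Mm_X$ is $\Rr$-Cartier on all of $X$.
\end{thm}

\begin{thm}[{\cite{HJL26}; see also \cite{OAI26}}]\label{thm: usual gmm}
Let $(X,\Delta)$ be an lc pair with real boundary, projective over a quasi-projective variety $U$. If $K_X+\Delta$ is pseudo-effective$/U$, then $(X,\Delta)/U$ has a good minimal model, and in particular a bs-semi-ample model.
\end{thm}

\section{LD structures from effective representatives}\label{sec: ld}

\subsection{Divisors containing no lc center}

\begin{lem}\label{lem: perturb}
Let $\Aa=(X,B,\Mm)$ be lc, and let $G\geq 0$ be an $\Rr$-Cartier $\Rr$-divisor whose support contains no lc center of $\Aa$. For $0<t\ll 1$, the generalized pair $(X,B+tG,\Mm)$ is lc and has the same lc places as $\Aa$.
\end{lem}
\begin{proof}
Take a log resolution $h: W\to X$ of $(X,B+G,\Mm)$, and write $h^*K_\Aa=K_W+B_W+\Mm_W$. No component of $B_W$ with coefficient $1$ occurs in $h^*G$. For small $t$, the coefficients of $B_W+th^*G$ are therefore at most $1$, and the components with coefficient $1$ are those of $B_W$. As the support is snc and $\Mm$ descends to $W$, these components determine the lc places.
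\end{proof}

\begin{lem}\label{lem: move}
Let $\pi: Y\to U^0$ be a projective morphism from a normal variety, where $U^0$ is open in a quasi-projective variety $U$. Let $H$ be an ample divisor on $U$, $P$ a semi-ample$/U^0$ $\Rr$-divisor on $Y$, and $\Sigma\subset Y$ a finite set of scheme points. For $c\gg 0$ we have $P+c\pi^*H\sim_\Rr P'$, where $P'\geq 0$ is a positive combination of effective Cartier divisors which avoid $\Sigma$.
\end{lem}
\begin{proof}
Write $P\sim_\Rr\sum r_kP_k$, where $r_k>0$ and each $P_k$ is Cartier and free$/U^0$. Pullbacks of Cartier divisors on $U^0$, with either sign, are allowed among the $P_k$. For $m\gg 0$ each $\pi_*\mathcal O_Y(P_k)\otimes\mathcal O(mH)$ is globally generated, so each $P_k+m\pi^*H$ is globally generated. A general member of its linear system avoids $\Sigma$. This proves the lemma for $c=m\sum r_k$. For larger $c$, add a positive multiple of a general member of a free multiple of $\pi^*H$.
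\end{proof}

\begin{prop}\label{prop: ld}
Let $\Aa/U=(X,B,\Mm)/U$ be a $\Qq$-factorial lc generalized pair. Suppose that $K_\Aa\sim_{\Rr,U}G\geq 0$, where $\Supp G$ contains no lc center of $\Aa$. Then for $0<\epsilon\ll 1$ there is an LD generalized pair $\Aa^\sharp/U$ on $X$, with the same lc places as $\Aa$, such that
$$K_{\Aa^\sharp}\sim_{\Rr,U}(1+\epsilon)K_\Aa.$$
\end{prop}
\begin{proof}
Put $\Mm^\sharp:=\Mm+\overline{G-K_\Aa}$. It is nef$/U$, since $G-K_\Aa\sim_{\Rr,U}0$. The difference $\Mm^\sharp-\Mm$ descends to $X$, so $(X,B,\Mm^\sharp)$ has the same discrepancies as $\Aa$. We have an equality of $\Rr$-divisors
$$K_X+B+\Mm^\sharp_X=G.$$
By Lemma \ref{lem: perturb}, we may choose $\epsilon>0$ such that $(X,B+tG,\Mm^\sharp)$ is lc, with the same lc places as $\Aa$, for all $t\in[0,2\epsilon]$. Let $\Aa^\sharp:=(X,B+\epsilon G,\Mm^\sharp)$. Then $K_{\Aa^\sharp}=(1+\epsilon)G$.

If $G=0$, then $\Aa^\sharp$ is LD. Otherwise, consider the real vector space spanned by the components of $G$. The divisor $(1+\epsilon)G$ is an interior point of the box
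$$\{G'\mid G\leq G'\leq(1+2\epsilon)G\}.$$
Hence it is a convex combination $\sum a_jG_j$ of $\Qq$-divisors $G_j$ in this box, with all $a_j>0$. Put $B_j:=B+G_j-G$. Then $B\leq B_j\leq B+2\epsilon G$, so $(X,B_j,\Mm^\sharp)$ is lc. Its canonical divisor is the $\Qq$-divisor $G_j$, and $\sum a_jB_j=B+\epsilon G$. Thus $\Aa^\sharp$ is LD.
\end{proof}

\subsection{Extending a representative over the base}

\begin{lem}\label{lem: extend}
Let $\pi: W\to U$ be a projective morphism from a smooth variety to a quasi-projective variety, and $U^0\subset U$ an open subset. Let $\Sigma\subset W^0$ be a finite set of scheme points which includes the generic point of $W$. Let $D$ be an $\Rr$-divisor on $W$ such that
$$D|_{W^0}=P+N,$$
where $P$ is semi-ample$/U^0$, $N\geq 0$, and $\Supp N\cap\Sigma=\emptyset$. Then $D\sim_{\Rr,U}G$ for some $G\geq 0$ with $\Supp G\cap\Sigma=\emptyset$.
\end{lem}
\begin{proof}
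Let $H$ be ample on $U$, and choose $P'\sim_\Rr P+c\pi^*H$ on $W^0$ by Lemma \ref{lem: move}. Let $G_1$ be the closure of $P'+N$ in $W$. The rational functions which give this equivalence are rational functions on $W$. Therefore
$$D+c\pi^*H\sim_\Rr G_1+V,$$
where $V$ is an $\Rr$-divisor supported in $W\setminus W^0$, possibly with negative coefficients.

Since $U$ is quasi-projective and $\pi(\Sigma)\subset U^0$, there is an effective Cartier divisor $L$ on $U$ whose support contains $U\setminus U^0$ and avoids $\pi(\Sigma)$. The pullback $\pi^*L$ is defined, because $\Sigma$ includes the generic point of $W$. It contains every component of $V$. For $b\gg 0$, the divisor $G:=G_1+V+b\pi^*L$ is effective. None of $G_1$, $V$ and $\pi^*L$ meets $\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: main}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Write $\Aa=(X,B,\Mm)$. Let $\Aa_{Y^0}/U^0$ be a bs-semi-ample model of $\Aa^0/U^0$, with ambient variety $Y^0$.

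\medskip

\noindent\textbf{Step 1.} We pass to a log smooth model.

Choose a normal variety $Y$, projective over $U$, with $Y\times_UU^0=Y^0$. Choose a common resolution $h: W\to X$, $g: W\to Y$ such that $\Mm$ descends to $W$ and
\begin{equation}\label{eq: snc}
\Supp h^{-1}_*B\cup\Exc(h)\cup\Exc(g)
\end{equation}
is an snc divisor. Write $\Exc(h)=E_1+E_2$, where $E_1$ is the sum of those components which are lc places of $\Aa$. For $0<\delta\ll 1$, put
$$B_W:=h^{-1}_*B+E_1+(1-\delta)E_2,\qquad \Aa_W:=(W,B_W,\Mm).$$
Then $\Aa_W$ is lc and
$$K_{\Aa_W}=h^*K_\Aa+F,\qquad F\geq 0,\quad \Supp F=E_2.$$
By Lemma \ref{lem: models}(4)(5), it suffices to find a bs-semi-ample model of $\Aa_W/U$.

The lc centers of $\Aa_W$ are $W$ and the strata of $\lfloor B_W\rfloor$. By the snc condition, none lies in $\Supp F$. So every lc place of $\Aa_W$ is an lc place of $\Aa$. By hypothesis (2), every lc center of $\Aa_W$ meets $W^0$.

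\medskip

\noindent\textbf{Step 2.} We lower the coefficients of the reduced components which are contracted over $U^0$.

On $W^0$, write
$$K_{\Aa_W^0}=g^*K_{\Aa_{Y^0}}+N^0.$$
By Lemma \ref{lem: models}(1), $N^0-F|_{W^0}$ is effective and exceptional$/Y^0$. In particular, $a(E,\Aa^0)\leq a(E,\Aa_{Y^0})$ for every prime divisor $E$ over $X^0$.

A prime divisor on $Y^0$ which is exceptional$/X^0$ has discrepancy $-1$ for $\Aa_{Y^0}$. It is therefore an lc place of $\Aa$, and is not a component of $F$. Hence $F|_{W^0}$ is exceptional$/Y^0$ too. Thus $N^0$ is effective and exceptional$/Y^0$, and its closure $N$ in $W$ is supported in \eqref{eq: snc}.

Let $T$ be the sum of the components of $\lfloor B_W\rfloor$ which occur in $N$. Choose $\eta\in(0,1)$ so small that $N':=N-\eta T$ is effective and has the same support as $N$. Put
$$B':=B_W-\eta T,\qquad \Aa':=(W,B',\Mm).$$
On $W^0$ we have
\begin{equation}\label{eq: decomposition}
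K_{\Aa'^0}=g^*K_{\Aa_{Y^0}}+N'|_{W^0}.
\end{equation}
Since $N'|_{W^0}$ is effective and exceptional$/Y^0$, the generalized pair $g_*\Aa'^0$ has canonical divisor $K_{\Aa_{Y^0}}$ and is a bs-semi-ample model of $\Aa'^0/U^0$. As $W^0$ is smooth, $\Aa'^0/U^0$ has a good minimal model by Lemma \ref{lem: models}(4).

Every lc center of $\Aa'$ is one of $\Aa_W$, so it meets $W^0$. The divisors $\lfloor B'\rfloor$ and $N'$ have no common component, and both are supported in \eqref{eq: snc}. Hence $\Supp N'$ contains no lc center of $\Aa'$.

\medskip

\noindent\textbf{Step 3.} We construct a good minimal model of $\Aa'/U$.

Apply Lemma \ref{lem: extend} to \eqref{eq: decomposition}, taking for $\Sigma$ the generic points of the lc centers of $\Aa'$. We get $K_{\Aa'}\sim_{\Rr,U}G\geq 0$, where $\Supp G$ contains no lc center of $\Aa'$. By Proposition \ref{prop: ld}, there is an LD generalized pair $\Aa^\sharp/U$ on $W$, with the same lc centers as $\Aa'$, such that
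$$K_{\Aa^\sharp}\sim_{\Rr,U}(1+\epsilon)K_{\Aa'}.$$
By Step 2 and Lemma \ref{lem: models}(3), $\Aa^\sharp$ has a good minimal model over $U^0$. By Theorem \ref{thm: ld case}, $\Aa^\sharp/U$ has a good log minimal model. Since $W$ is smooth, it has a good minimal model by Lemma \ref{lem: models}(4). Using Lemma \ref{lem: models}(3) again, we obtain a good minimal model
$$\phi: W\dashrightarrow Z,\qquad \Aa_Z:=\phi_*\Aa'$$
of $\Aa'/U$.

\medskip

\noindent\textbf{Step 4.} We show that $\Aa_Z/U$ is also a good minimal model of $\Aa_W/U$.

Let $p: V\to W$ and $q: V\to Z$ resolve $\phi$. By Lemma \ref{lem: models}(1),
$$R:=p^*K_{\Aa'}-q^*K_{\Aa_Z}$$
is effective and exceptional$/Z$. Both $\Aa_Z^0$ and $g_*\Aa'^0$ are bs-weak lc models of $\Aa'^0/U^0$. By Lemma \ref{lem: models}(2) and \eqref{eq: decomposition}, we have $R=p^*N'$ on $V^0$. Each component of $T$ meets $W^0$ and occurs in $N'$. Its strict transform therefore occurs in $R$, so $\phi$ contracts it.

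It follows that $\phi_*\Aa_W=\Aa_Z$. For any prime divisor $E$ on $W$ contracted by $\phi$,
$$a(E,\Aa_W)\leq a(E,\Aa')<a(E,\Aa_Z).$$
Thus $\Aa_Z/U$ is a good minimal model of $\Aa_W/U$, and the theorem follows from Step 1.
\end{proof}

The next statement was proved for LD generalized pairs in \cite[Theorem 8.9]{HL26}.

\begin{cor}\label{cor: semi-ample}
Let $\Aa/U$ be an lc generalized pair and $U^0\subset U$ an open subset which meets the image of every lc center. If $K_\Aa$ is nef$/U$ and $K_{\Aa^0}$ is semi-ample$/U^0$, then $K_\Aa$ is semi-ample$/U$.
\end{cor}
\begin{proof}
The generalized pair $\Aa^0/U^0$ is a bs-semi-ample model of itself. So $\Aa/U$ has a good log minimal model by Theorem \ref{thm: main}. Since $\Aa/U$ is a bs-weak lc model of itself, Lemma \ref{lem: models}(2) applies.
\end{proof}

\section{Applications}\label{sec: applications}

\subsection{Nef parts which are semi-ample over an open set}

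\begin{proof}[Proof of Theorem \ref{thm: semi-ample nef part}]
Write $\Aa=(X,B,\Mm)$. Passing to a higher model, we may assume that $h: W\to X$ is a log resolution of $\Aa$. Define $\Aa_W=(W,B_W,\Mm)$ as in Step 1 of the proof of Theorem \ref{thm: main}. Its lc centers meet $W^0$, and $K_{\Aa_W}$ is pseudo-effective$/U$.

As in the proof of Lemma \ref{lem: move}, we can write $\Mm_W|_{W^0}\sim_{\Rr,U^0}\sum r_kP_k$ with $r_k>0$ and $P_k$ globally generated. Replacing the $P_k$ by multiples, we may assume that $r_k<1$. Take the $P_k$ general in their linear systems, and put
$$\Delta^0:=B_W|_{W^0}+\sum r_kP_k.$$
By Bertini's theorem $(W^0,\Delta^0)$ is lc, and
$$K_{W^0}+\Delta^0\sim_{\Rr,U^0}K_{\Aa_W^0}.$$
By Theorem \ref{thm: usual gmm} and Lemma \ref{lem: models}(3)(4), $\Aa_W^0/U^0$ has a good minimal model. By Theorem \ref{thm: main}, $\Aa_W/U$ has a good log minimal model. We conclude by Lemma \ref{lem: models}(4)(5).
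\end{proof}

\subsection{Small modifications}

\begin{proof}[Proof of Theorem \ref{thm: small}]
Write $\Aa=(X,B,\Mm)$. Since $\Mm$ is nef$/X$, we may work over $X$. Let $X^0$ be the open subset on which $D$ is $\Rr$-Cartier. Its complement has codimension at least $2$, and $X^0$ contains the generic points of all lc centers.

Apply Lemma \ref{lem: move} to the identity of $X^0$ and take closures. We obtain an ample divisor $H$ on $X$, a number $c>0$, and an $\Rr$-divisor
$$0\leq G\sim_\Rr D+cH$$
whose support contains no lc center of $\Aa$.

Let $h: Y\to X$ be a $\Qq$-factorial dlt modification, with crepant structure $(Y,B_Y,\Mm)$, and put $G_Y:=h^{-1}_*G$. The image of every $h$-exceptional divisor is an lc center of $\Aa$. Hence $G_Y=h^*G$ over $X^0$. Also $\Supp G_Y$ contains no lc center of $(Y,B_Y,\Mm)$. By Lemma \ref{lem: perturb}, for $0<t\ll 1$ the generalized pair
$$\Aa_t:=(Y,B_Y+tG_Y,\Mm)$$
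is lc, and all its lc centers meet $h^{-1}(X^0)$.

We have $K_{\Aa_t}\sim_{\Rr,X}tG_Y$, which is $\Rr$-linearly trivial over $X^0$. By Theorem \ref{thm: main} and Lemma \ref{lem: models}(4), $\Aa_t/X$ has a good minimal model $Y\dashrightarrow Z$. Let $Z\to X'$ be the contraction$/X$ defined by its semi-ample canonical divisor, and let $f: X'\to X$ be the induced projective birational morphism.

The canonical divisor is trivial over $X^0$, so $f$ is an isomorphism over $X^0$. The map $Y\dashrightarrow X'$ extracts no divisor. Any $f$-exceptional divisor would thus be $h$-exceptional, and its image would meet $X^0$. This is impossible, so $f$ is small. The image of $G_Y$ on $X'$ is $f^{-1}_*G$, and it is $\Rr$-Cartier and ample$/X$ by construction. The same holds for
$$D':=f^{-1}_*D\sim_\Rr f^{-1}_*G-cf^*H.$$

If $D$ is a Weil divisor, then $D'$ is $\Qq$-Cartier. As $f$ is small, $\mathcal O_X(mD)=f_*\mathcal O_{X'}(mD')$ for all $m$. The algebra is finitely generated because $D'$ is ample$/X$.
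\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: usual pair}]
Apply Theorem \ref{thm: small} to $D=\Mm_X$, and put $B':=f^{-1}_*B$. Since $f$ is small, $(X',B',\Mm)$ is crepant to $(X,B,\Mm)$ and $\Mm_{X'}=f^{-1}_*\Mm_X$. For $0<\epsilon\ll 1$, the divisor $A':=f^*A+\epsilon\Mm_{X'}$ is ample$/U$.

By the negativity lemma, $\overline{\Mm_{X'}}\geq\Mm$. Hence $(X',B',(1-\epsilon)\Mm)$ is lc. Theorem \ref{thm: r-cartier} gives an lc pair $(X',\Delta')$ with
$$K_{X'}+\Delta'\sim_{\Rr,U}K_{X'}+B'+(1-\epsilon)\Mm_{X'}+A'=f^*(K_X+B+\Mm_X+A).$$
Put $\Delta:=f_*\Delta'$. Pushing forward gives the required equivalence, and shows that $K_{X'}+\Delta'=f^*(K_X+\Delta)$. Thus $(X,\Delta)$ is lc.
\end{proof}

\subsection{Lc closures}

\begin{cor}\label{cor: closure}
Let $X\to U$ be a projective morphism of normal quasi-projective varieties and $\Mm$ a nef$/U$ b-divisor on $X$. Let $X^0\subset X$ be a non-empty open subset and $B^0\geq 0$ an $\Rr$-divisor on $X^0$ such that $\Aa^0:=(X^0,B^0,\Mm|_{X^0})/X^0$ is an lc generalized pair.

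Then there are a projective birational morphism $X^c\to X$, which is an isomorphism over $X^0$, and an lc generalized pair $(X^c,B^c,\Mm)/U$ such that $B^c|_{X^0}=B^0$. Every lc center of $(X^c,B^c,\Mm)$ meets $X^0$.
\end{cor}
\begin{proof}
Choose a resolution $h: W\to X$ to which $\Mm$ descends, and put $W^0:=h^{-1}(X^0)$. We require that $W\setminus W^0$ is a divisor, and that its union with $\Exc(h)$ and the closure of $h^{-1}_*B^0$ has snc support. Let $B_W$ be the closure of $h^{-1}_*B^0+\Exc(h|_{W^0})$, and put $\Aa_W:=(W,B_W,\Mm)$.

Then $\Aa_W$ is lc. The divisors $B_W$ and $W\setminus W^0$ have no common component, so every lc center of $\Aa_W$ meets $W^0$. Since $\Aa^0$ is lc, it is a bs-semi-ample model of $\Aa_W|_{W^0}$ over $X^0$. By Theorem \ref{thm: main} and Lemma \ref{lem: models}(4), $\Aa_W/X$ has a good minimal model $\Aa_Z/X$.

Let $Z\to X^c$ be the contraction$/X$ defined by $K_{\Aa_Z}$, and let $B^c$ be the image of $B_W$. The generalized pair $(X^c,B^c,\Mm)$ is crepant to $\Aa_Z$. By Lemma \ref{lem: models}(1) it is lc, and its lc places are lc places of $\Aa_W$. By Lemma \ref{lem: models}(2), $K_{\Aa_Z}$ is the pullback of $K_{\Aa^0}$ over $X^0$. Hence $X^c\to X$ is an isomorphism over $X^0$, and $B^c|_{X^0}=B^0$.
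\end{proof}

\end{document}
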